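\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\per}{per}
\newcommand{\tab}{\hspace{.2in}}

\title{Exact Sampling of Perfect Matchings\\ Directly from Bregman's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huber showed that a perfect matching of a $\gamma n$-regular bipartite
graph on $2n$ nodes can be drawn exactly uniformly in expected time
$O(n^{1.5+.5/\gamma})$. His proof, and the later one of Huber and Law,
must design a substitute for Bregman's bound on the permanent and show
that it survives expansion along a column. We give a shorter proof that
needs no substitute. The algorithm is random greedy matching with one
coin toss after each edge. A one-paragraph induction shows that it
returns each perfect matching with probability exactly the reciprocal of
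Bregman's bound. For every degree $\Delta$ the expected running time is
$O(n^{1.5}\Delta^{.5n/\Delta}e^{n/\Delta})$, where Huber has $5.3$ in
place of $e$. His approximation scheme for the permanent follows, as does
a corrected form of his extension to nearly regular graphs.
\end{abstract}

\section{The Problem.}

A bipartite graph with $n$ nodes on each side is described by an
$n\times n$ 0-1 matrix $A=(a_{ij})$. Its perfect matchings are the
permutations $\tau$ with $a_{i\tau(i)}=1$ for every $i$, and their number
is the permanent $\per(A)$. The task is to draw one of them exactly
uniformly, and to estimate how many there are.

Exact counting is $\sharp P$ complete~\cite{valiant}. Markov chains give
approximately uniform samples and approximate counts, first for dense
graphs~\cite{broder,js} and then for all bipartite graphs~\cite{jsv}.
Approximate counting now takes time $\tilde O(n^3)$ at fixed
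accuracy~\cite{cgvy}. These results depend on substantial analyses of
the chains.

Huber~\cite{huber03,huber06} used acceptance/rejection instead. For
$\Delta$-regular graphs he obtained exact samples in expected time
\begin{equation}\label{eq:huber}
O\bigl(n^{1.5}\,\Delta^{.5n/\Delta}\,5.3^{n/\Delta}\bigr),
\end{equation}
which is $O(n^{1.5+.5/\gamma})$ when $\Delta=\gamma n$ for a constant
$\gamma$. We prove this theorem for every $\Delta$, with $5.3$ lowered
to $e$.

\subsection{Bregman's Theorem.}

Let $r_1,\dots,r_n$ be the row sums of $A$, and set
\[
b(0)=0,\qquad b(r)=(r!)^{1/r}\quad(r\ge1),\qquad
M(A)=\prod_{i=1}^n b(r_i).
\]
Bregman~\cite{bregman} proved Minc's conjecture~\cite{minc} that
$\per(A)\le M(A)$. We do not assume this, and it will drop out of the
analysis. We use only that $b$ is increasing, since $b(r)$ is the
geometric mean of $1,\dots,r$, and that $b(r)\ge r/e$, since
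$e^r\ge r^r/r!$.

Write $A_{ij}$ for $A$ with row $i$ and column $j$ deleted. Huber's
sampler fills in one column $j$ at a time, and needs an upper bound $U$
on the permanent that \emph{nests}:
\[
\sum_i a_{ij}\,U(A_{ij})\le U(A).
\]
Bregman's bound does not nest. Huber therefore replaces $b$ by a
recursively defined function. He proves nesting by a multivariate
optimization followed by a comparison of two polynomials of degree six,
and then estimates the growth of the function. The simplest earlier
proof we know is that of Huber and Law~\cite{huberlaw}. They replace $b(r)$
by $(r+\frac12\ln r+e-1)/e$, for which nesting must again be proved. Kuck
et al.~\cite{kuck} keep Bregman's bound and search at run time for a
partition on which it nests, but for some matrices no single column will
do~\cite[Example~1]{hrk}.

Our argument has no auxiliary bound and no nesting inequality. It lets a
matching be reached through its edges in any order, and the probabilities
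of the different orders add up to exactly $1/M(A)$.

Several ingredients are borrowed. Random greedy matching underlies the
estimators of Rasmussen~\cite{rasmussen} and of Diaconis and
Kolesnik~\cite{dk}. Identity~\eqref{eq:product} below is the counting step
in Schrijver's proof of Bregman's Theorem~\cite{schrijver}, and taking the
rows in random order is the idea of Radhakrishnan's
proof~\cite{radhakrishnan}. The passage from an acceptance probability to
a running time and an estimator is Huber's. What we add is the acceptance
rule $t(1-\ln t)$, which turns Schrijver's identity into an exact sampler.
We have not found it in earlier work.

\paragraph{Van der Waerden's Inequality.}
Like~\cite{huber03}, we bound the permanent from below by the theorem of
Egorychev and Falikman~\cite{egorychev,falikman}: a doubly stochastic
$n\times n$ matrix has permanent at least $n!/n^n$. It plays no part in
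the correctness of the sampler. We also use Stirling's bounds
\[
\sqrt{2\pi k}\,(k/e)^k\le k!\le e\sqrt k\,(k/e)^k\qquad(k\ge1).
\]
If all row and column sums of $A$ equal $\Delta\ge1$, then $A/\Delta$ is
doubly stochastic, so
\begin{equation}\label{eq:lower}
\per(A)\ge \Delta^n\,n!/n^n\ge\sqrt{2\pi n}\,(\Delta/e)^n.
\end{equation}

\section{The algorithm.}

The sampler repeats the following trial independently, on the original
matrix, until a trial returns a matching. Rows and columns keep their
labels when others are deleted. The empty matrix has $M=1$ and one
(empty) perfect matching.

\begin{center}
\begin{tabular}{|l|}
\hline
{\bf One Trial}\\[2pt]
{\em Input:} a square 0-1 matrix $A$\\
{\em Output:} a perfect matching of $A$, or rejection\\[4pt]
{\bf While} $A$ is not empty\\
\tab {\bf If} $A$ has a zero row, {\bf reject}\\
\tab {\bf Choose} a row $i$ of $A$ uniformly\\
\tab {\bf Choose} $j$ uniformly from the $r_i$ columns with $a_{ij}=1$\\
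\tab {\bf Let} $t\leftarrow r_i\,M(A_{ij})/M(A)$\\
\tab {\bf With probability} $t(1-\ln t)$, match $i$ to $j$ and let
 $A\leftarrow A_{ij}$\\
\tab {\bf Otherwise reject}\\
{\bf Return} the matching\\
\hline
\end{tabular}
\end{center}

Here $t(1-\ln t)$ is read as $0$ when $t=0$. To see that it is a
probability, cancel the rows whose sums do not change:
\begin{equation}\label{eq:t}
t=\frac{r_i}{b(r_i)}\prod_{k\ne i:\ a_{kj}=1}\frac{b(r_k-1)}{b(r_k)}.
\end{equation}
The first factor is at most $e$ and the others are at most $1$, so
$0\le t\le e$. For $0<t\le e$ we have $0\le 1-\ln t\le 1/t$, where the
second inequality is $\ln x\le x-1$ at $x=1/t$. Hence
$0\le t(1-\ln t)\le1$.

As an example, take
$A=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$, for which
$M(A)=\sqrt2$. Its one perfect matching is reached through row 1 with
probability $(1-\frac12\ln2)/(2\sqrt2)$ and through row 2 with probability
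$(1+\frac12\ln2)/(2\sqrt2)$. The logarithms cancel, leaving $1/M(A)$.

\section{Analyzing the algorithm.}

The same cancellation occurs for every matrix.

\begin{lem}\label{lem:main}
For every square 0-1 matrix $A$ and every perfect matching $\tau$ of $A$,
a trial returns $\tau$ with probability exactly $1/M(A)$.
\end{lem}

\begin{proof}
We use induction on the order $n$ of $A$, the case $n=0$ being trivial.
Put $B_i=A_{i\tau(i)}$ and $t_i=r_iM(B_i)/M(A)$. The matrices $A$ and
$B_i$ have perfect matchings, hence no zero rows, so $t_i>0$.

As $i$ runs over the rows, $\tau(i)$ runs over the columns. So a given
row $k$ is missing from one of $B_1,\dots,B_n$, has sum $r_k-1$ in $r_k-1$
of them, and has sum $r_k$ in the other $n-r_k$. Therefore
\begin{equation}\label{eq:product}
\prod_{i=1}^n r_iM(B_i)
=\prod_{k=1}^n r_k\,(r_k-1)!\;b(r_k)^{n-r_k}
=\prod_{k=1}^n b(r_k)^n=M(A)^n,
\end{equation}
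which says that $\sum_i\ln t_i=0$.

The trial returns $\tau$ exactly when its first round picks some pair
$(i,\tau(i))$, keeps it, and the trial on $B_i$ returns the rest of
$\tau$. By induction, the probability of this is
\[
\sum_{i=1}^n\frac1{n\,r_i}\cdot t_i(1-\ln t_i)\cdot\frac1{M(B_i)}
=\frac1{n\,M(A)}\sum_{i=1}^n(1-\ln t_i)=\frac1{M(A)}.\qedhere
\]
\end{proof}

Suppose $\per(A)>0$. A trial can return only perfect matchings, so it
succeeds with probability $\per(A)/M(A)$. That this is at most $1$ is
Bregman's Theorem. The first successful trial gives an exactly uniform
perfect matching, and the expected number of trials is $M(A)/\per(A)$.

\subsection{Running Time.}

As in~\cite{huber03}, an operation on real numbers has unit
cost.\footnote{Exact roots and logarithms are only a convenience. The coin
can be tossed by comparing $t(1-\ln t)$ with a uniform number whose bits
are drawn as needed. Working to $p$ bits leaves the comparison undecided
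with probability $O(2^{-p})$. Power series give the required table of
$\ln r$ and $\ln b(r)$ in $O(n(p+\ln n))$ arithmetic operations. If the
table is made once to $O(\ln n)$ bits and refined only for undecided
comparisons, a round still takes $O(n)$ expected arithmetic operations.}
Tabulate $b(0),\dots,b(n)$ and keep the current row sums. A round scans
row $i$ to choose $j$, then scans column $j$ to evaluate~\eqref{eq:t} and
update the sums. This takes time $O(n)$, so a trial takes time $O(n^2)$.

If the graph is $\Delta$-regular, Stirling's upper bound gives
\[
M(A)=(\Delta!)^{n/\Delta}\le(e\sqrt\Delta)^{n/\Delta}(\Delta/e)^n.
\]
Dividing by~\eqref{eq:lower},
\begin{equation}\label{eq:K}
\frac{M(A)}{\per(A)}\le K:=\frac{(e\sqrt\Delta)^{n/\Delta}}{\sqrt{2\pi n}}.
\end{equation}
The expected time is thus $O(n^2K)$. This proves the following theorem,
which contains~\eqref{eq:huber}.

\begin{thm}\label{thm:main}
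For every $\Delta$-regular bipartite graph on $2n$ nodes, $\Delta\ge1$,
the algorithm returns an exactly uniform perfect matching in expected time
\[
O\bigl(n^{1.5}\,\Delta^{.5n/\Delta}\,e^{n/\Delta}\bigr).
\]
For $\Delta=\gamma n$ with $\gamma$ constant, this is
$O(n^{1.5+.5/\gamma})$.
\end{thm}

\subsection{Estimating the Permanent.}

Let $0<\epsilon\le1$ and $0<\delta\le1/2$. Run
$N=\lceil12K\epsilon^{-2}\ln(2/\delta)\rceil$ trials, let $X$ be the number
that succeed, and output the unbiased estimate $M(A)X/N$. The count $X$ is
binomial with success probability $p=\per(A)/M(A)\ge1/K$. Chernoff's
bound~\cite{chernoff} states that
$P(|X-Np|>\eta Np)\le2e^{-\eta^2Np/3}$ for $0<\eta\le1$. At
$\eta=\epsilon/2$ the right side is at most $\delta$. Since
$1-\epsilon/2\ge1/(1+\epsilon)$, we obtain the following.

\begin{thm}\label{thm:count}
For a $\Delta$-regular graph, the estimate is within a factor $1+\epsilon$
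of $\per(A)$ with probability at least $1-\delta$, and it takes time
$O(n^2K\epsilon^{-2}\ln(1/\delta))$. For $\Delta=\gamma n$ with $\gamma$
constant, this is $O(n^{1.5+.5/\gamma}\epsilon^{-2}\ln(1/\delta))$.
\end{thm}

\section{Nearly Regular Graphs.}

Lemma~\ref{lem:main} holds for all graphs, so the output is always exactly
uniform, and only the running time is in question. The
preprint~\cite[Section~4]{huber03} asserts that the running time keeps its
order when the degrees vary by a constant. The argument applies Van der
Waerden's bound to matrices whose row and column sums are all at least
$1$. That extension is false, as the matrix
$\left[\begin{smallmatrix}1&1&1\\1&0&0\\1&0&0\end{smallmatrix}\right]$
with permanent $0$ shows.

The assertion itself also needs a further hypothesis. Let $n=2m+c$, and
take disjoint copies of $K_{m,m+c}$ and $K_{m+c,m}$. All degrees are
within $c$ of $n/2$, yet there is no perfect matching. Now join the two
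sides of size $m+c$ by $c$ disjoint edges. Every perfect matching uses all
of them, so $\per(A)=m!^2$, while
\[
M(A)\ge b(m)^{2m+c}\ge m!^2\,(m/e)^c.
\]
For $c=3$ the expected number of trials is $\Omega(n^3)$, which exceeds
the asserted time $O(n^{2.5})$. Huber's sampler does no better. Any upper
bound on the permanent of the form $\prod_if(r_i)$ with $f\ge0$ has
$f(r)\ge b(r)$, as the all-ones $r\times r$ matrix shows.

The assertion does hold at every density above $1/2$, and at any density
if the graph has a regular spanning subgraph of almost the same degree.

\begin{thm}\label{thm:near}
Fix $\gamma\in(0,1]$, and suppose that all degrees are within $c$ of
$\gamma n$, where $1\le c=O(\ln n)$. Suppose also that either
\begin{enumerate}
\item[(a)] the graph has a $D$-regular spanning subgraph with
$D\ge\gamma n-O(c)$, or
\item[(b)] $\gamma>1/2$.
\end{enumerate}
Then for all large $n$ the bounds of Theorems~\ref{thm:main}
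and~\ref{thm:count} for degree $\gamma n$ hold with an extra factor
$e^{O(c)}$. This factor is constant when $c$ is constant, and is always
polynomial in $n$.
\end{thm}

\begin{proof}
Let $d$ and $\Delta$ be the least and greatest degrees. In case (a), use
$M(A)\le b(\Delta)^n$ and apply~\eqref{eq:lower} to the subgraph. This gives
\[
M(A)/\per(A)\le K(\Delta/D)^n\le K e^{(\Delta-D)n/D}=Ke^{O(c)}.
\]
Also $K=O(n^{.5/\gamma-.5})$, because $n/\Delta=1/\gamma+O(c/n)$. Both
proofs now go through with $K(\Delta/D)^n$ in place of $K$.

We reduce (b) to (a). For large $n$ we have $d>n/2$, and
\[
D:=\Bigl\lfloor d-\frac{(\Delta-d)\,n}{2(2d-n)}\Bigr\rfloor=\gamma n-O(c).
\]
Join a source to every row and every column to a sink with capacity $D$,
and give the edges of the graph capacity $1$. By the integral max-flow
min-cut theorem~\cite{ff}, a $D$-regular spanning subgraph exists if every
set $S$ of rows and set $T$ of columns are joined by $E(S,T)\ge Dk$ edges,
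where $k=|S|+|T|-n$. We may assume that $k>0$ and, by symmetry, that
$|S|\le|T|$. Put $u=n-|T|=|S|-k$. If $|S|\le d$, then
\[
E(S,T)\ge|S|(d-u)=dk+u(d-|S|)\ge Dk.
\]
If $|S|>d$, then $k>2d-n$ and $u<n/2$, so
\[
E(S,T)\ge d|S|-\Delta u=dk-(\Delta-d)u\ge Dk.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bregman}
L.~M. Bregman.
Some properties of nonnegative matrices and their permanents.
{\em Soviet Math. Dokl.}, 14:945--949, 1973.

\bibitem{broder}
A.~Z. Broder.
How hard is it to marry at random? (On the approximation of the permanent).
In {\em Proc. 18th ACM Sympos. on Theory of Computing}, pages 50--58, 1986.

\bibitem{cgvy}
X.~Chen, H.~Guo, E.~Vigoda, and X.~Yang.
An $\tilde O(n^3)$-time FPRAS for the permanent.
arXiv:2609.20717, 2026.

\bibitem{chernoff}
H.~Chernoff.
A measure of asymptotic efficiency for tests of a hypothesis based on the
sum of observations.
{\em Ann. Math. Statist.}, 23:493--507, 1952.

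\bibitem{dk}
P.~Diaconis and B.~Kolesnik.
Randomized sequential importance sampling for estimating the number of
perfect matchings in bipartite graphs.
arXiv:1907.02333, 2019.

\bibitem{egorychev}
G.~P. Egorychev.
The solution of van der Waerden's problem for permanents.
{\em Adv. Math.}, 42:299--305, 1981.

\bibitem{falikman}
D.~I. Falikman.
Proof of the van der Waerden conjecture on the permanent of a doubly
stochastic matrix.
{\em Mat. Zametki}, 29:931--938, 1981.

\bibitem{ff}
L.~R. Ford and D.~R. Fulkerson.
{\em Flows in Networks}.
Princeton University Press, 1962.

\bibitem{hrk}
J.~Harviainen, A.~R\"oysk\"o, and M.~Koivisto.
Approximating the permanent with deep rejection sampling.
In {\em Advances in Neural Information Processing Systems 34}, 2021.
arXiv:2108.07359.

\bibitem{huber03}
M.~Huber.
Exact sampling from perfect matchings of dense nearly regular bipartite
graphs.
arXiv:math/0310059, 2003.

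\bibitem{huber06}
M.~Huber.
Exact sampling from perfect matchings of dense regular bipartite graphs.
{\em Algorithmica}, 44:183--193, 2006.

\bibitem{huberlaw}
M.~Huber and J.~Law.
Fast approximation of the permanent for very dense problems.
In {\em Proc. 19th ACM-SIAM Sympos. on Discrete Algorithms}, pages
681--689, 2008.

\bibitem{js}
M.~Jerrum and A.~Sinclair.
Approximating the permanent.
{\em SIAM J. Comput.}, 18:1149--1178, 1989.

\bibitem{jsv}
M.~Jerrum, A.~Sinclair, and E.~Vigoda.
A polynomial-time approximation algorithm for the permanent of a matrix
with nonnegative entries.
{\em J. ACM}, 51:671--697, 2004.

\bibitem{kuck}
J.~Kuck, T.~Dao, H.~Rezatofighi, A.~Sabharwal, and S.~Ermon.
Approximating the permanent by sampling from adaptive partitions.
In {\em Advances in Neural Information Processing Systems 32}, 2019.
arXiv:1911.11856.

\bibitem{minc}
H.~Minc.
Upper bounds for permanents of $(0,1)$-matrices.
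{\em Bull. Amer. Math. Soc.}, 69:789--791, 1963.

\bibitem{radhakrishnan}
J.~Radhakrishnan.
An entropy proof of Bregman's theorem.
{\em J. Combin. Theory Ser. A}, 77:161--164, 1997.

\bibitem{rasmussen}
L.~E. Rasmussen.
Approximating the permanent: a simple approach.
{\em Random Structures Algorithms}, 5:349--361, 1994.

\bibitem{schrijver}
A.~Schrijver.
A short proof of Minc's conjecture.
{\em J. Combin. Theory Ser. A}, 25:80--83, 1978.

\bibitem{valiant}
L.~G. Valiant.
The complexity of computing the permanent.
{\em Theoret. Comput. Sci.}, 8:189--201, 1979.

\end{thebibliography}
\end{document}
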